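\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1:} {\em #2}\\}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
\Large{\textbf{Cubic vertex-transitive graphs of girths 8 and 9}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
The girth cover of a graph is its largest covering graph to which all shortest cycles lift. We show that a finite connected cubic vertex-transitive graph of girth $8$ or $9$ with more than $570$ vertices has one of fifteen explicit girth covers. Each of them occurs infinitely often, and the bound $570$ is sharp. This extends the classification previously known for girths at most $7$. We also show that no algorithm can determine, for arbitrary girth, which configurations of shortest cycles occur in finite cubic Cayley graphs.
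\end{abstract}
\hrule

\begin{quotation}
\noindent{\em\small Keywords: vertex-transitive graph, girth, signature, truncation, covering graph}
\end{quotation}

\section{Introduction}

Cubic vertex-transitive graphs of girths $3$, $4$ and $5$ were characterized by Eiben, Jajcay and \v Sparl \cite{EJS} in terms of generalized truncations, and independently by Poto\v cnik and Vidali \cite{PV1}. The latter authors then settled girth $6$ \cite{PV2}, and Lek\v se and Toledo settled girth $7$ \cite{LT}. For girths $8$ and $9$, Conder and Nedela \cite{CN} classified the arc-transitive graphs. Without arc-transitivity, \cite{PV2} tabulates the signatures that appear in the census \cite{PSV} of cubic vertex-transitive graphs on at most $1280$ vertices, and leaves the classification open.

We classify the graphs of girths $8$ and $9$ (Theorem~\ref{the:main}). Those with more than $570$ vertices form twelve infinite families for girth $8$ and three for girth $9$, and the smaller ones are all contained in the census. In particular, we find all signatures that occur infinitely often for these girths.

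The proof translates shortest cycles into relators, following the method of \cite{CN}, and uses the colouring of edges by an invariant perfect matching, as in \cite{EJS,PSV}. What keeps the case analysis short is that we work in a simply connected cover (compare \cite{ST}), where every symmetry of the set of relators becomes an automorphism. Apart from one quoted theorem of \cite{CN} and five quoted group orders, all the calculations are done by hand.

One would like to have such a classification for every girth. We do not treat girth $10$, but in the last section we prove that there is no effective classification of this kind for all girths (Theorem~\ref{the:undec}).

\section{Preliminaries}

Graphs are simple and connected. Those denoted by $\G$ are finite, while those denoted by $X$ may be infinite. The {\em signature} of a cubic vertex-transitive graph lists, in increasing order, the numbers of girth cycles through the three edges at a vertex \cite{PV1}. Automorphisms act on the left, and in a Cayley graph $h$ is adjacent to $hs$ for each generator $s$. A word in the generators thus describes a walk. We identify a relator with its cyclic shifts and its inverse.

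Attach a disc to every girth cycle of a graph $\G$ of girth $g$. The {\em girth cover} $X$ of $\G$ is the $1$-skeleton of the universal cover of this complex. Its girth cycles are the lifts of those of $\G$, and $X$ is its own girth cover. We have $\G=X/K$ for a group $K$ that moves every vertex to distance greater than $g$. The lifts of the automorphisms of $\G$ form the normalizer of $K$ in $\Aut(X)$, which has the same vertex stabilizers as $\Aut(\G)$. Conversely, taking the quotient by a group that moves every vertex to distance greater than $g$ preserves the girth and the signature.

If a Cayley graph is its own girth cover, then the words on its girth cycles, together with the squares of the involutory generators, are defining relators for the group. Hence a permutation of the generators that respects inverses and preserves the set of these words induces an automorphism of the graph.

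\begin{lemma}\label{le:five}
In a graph of girth $g\le 9$, a path of length $5$ lies on at most one girth cycle. Hence an automorphism that maps a $5$-arc of a girth cycle to a $5$-arc of the same cycle preserves that cycle.
\end{lemma}

\begin{proof}
Two girth cycles through the path would yield a cycle of length at most $2g-10<g$.
\end{proof}

\begin{lemma}\label{le:central}
Let $H$ be generated by $p$, $q$ and a central element $z$, where $p^k=z^{k'}$, $q^l=z^{l'}$ and $(pq)^m=z^{m'}$. Suppose that the $(k,l,m)$ triangle group has finite order $N$, where $k,l,m\ge2$, and put $e=N(k'/k+l'/l-m'/m)$. If $e\ne0$, then $|H|\le N|e|$.
\end{lemma}

\begin{proof}
The index of $\la z\ra$ divides $N$. By transfer, $h\mapsto h^N$ is a homomorphism into $\la z\ra$. Therefore $p^Nq^N=(pq)^N$, that is, $z^e=1$.
\end{proof}

The triangle groups $(2,2,2)$, $(2,2,3)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$ have orders $4$, $6$, $12$, $24$ and $60$.

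A group of automorphisms of a cubic graph has {\em type $1$} if it is regular on arcs. It has {\em type $2'$} if it is regular on $2$-arcs and some involution in it reverses an edge.

\begin{theorem}[\cite{CN}]\label{the:CN}
If $\G$ is a cubic arc-transitive graph of girth at most $9$ with more than $570$ vertices, then $\Aut(\G)$ has type $1$ or $2'$. There is a $3$-arc-transitive cubic graph of girth $9$ with $570$ vertices.
\end{theorem}

\begin{proposition}\label{pro:orders}
{\rm(i) \cite{HMT}} Put $\lambda=su$ and $\rho=s^{-1}u$. For $w=(\lambda^3\rho)^2$, $(\lambda^2\rho^2)^2$ and $(\lambda^2\rho)^3$, the group $\la u,s\mid u^2,s^3,w\ra$ has order $120$, $576$ and $1440$, respectively.

{\rm(ii) \cite[Table 8]{CM}} For $g=8$ and $g=9$, the group
\[\la u,s,t\mid u^2,s^3,t^2,(ut)^2,(st)^2,(su)^g,(sut)^g\ra\]
of the regular map $\{g,3\}_g$ has order $672$ and $3420$, respectively.
\end{proposition}

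\section{Fifteen infinite graphs}

\begin{construction}\label{con:X}
For $i\neq8$, let $X_i$ be the Cayley graph of the group with the generators and relators in Table~\ref{tab}, where $a,b,c$ are in addition involutions. The graph $X_8$ has vertex set $\ZZ\times\ZZ_5$, with {\em red} edges $(2i-1,j)(2i,j)$ and {\em blue} edges $(2i,j)(2i+1,j\pm2^i)$.
\end{construction}

\begin{table}[ht]
\[
\begin{array}{c|c|c|l|c}
\text{graph}&\text{girth}&\text{generators}&\text{relators}&\text{signature}\\ \hline
X_1&8&a,x&x^8&(0,1,1)\\
X_2&8&a,x&(ax)^4&(1,1,2)\\
X_3&8&a,x&x^8,\ (ax)^4&(2,2,2)\\
X_4&8&a,x&[x,axa]&(2,2,4)\\
X_5&8&a,x&[a,x^3]&(2,3,3)\\
X_6&8&a,x&[a,x^3],\ [a,x]^2&(4,4,4)\\
X_7&8&a,x&[a,x^3],\ [x,axa]&(5,5,6)\\
X_8&8& &\text{see Construction~\ref{con:X}}&(4,6,6)\\
X_9&8&a,b,c&(ab)^4,\ (abac)^2&(1,2,3)\\
X_{10}&8&a,b,c&(ab)^4,\ (abac)^2,\ (bc)^4&(2,3,3)\\
X_{11}&8&a,b,c&cacbabab&(2,3,3)\\
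X_{12}&8&a,b,c&cacbabab,\ (ac)^4&(3,3,4)\\ \hline
X_{13}&9&a,x&x^9&(0,1,1)\\
X_{14}&9&a,x&(ax^2)^3&(2,2,2)\\
X_{15}&9&a,x&x^9,\ (ax^2)^3&(2,3,3)
\end{array}
\]
\caption{The girth covers for girths $8$ and $9$.}\label{tab}
\end{table}

The girths and signatures are verified in Proposition~\ref{pro:exist}. The graphs $X_1$ and $X_{13}$ are the truncations of the $8$-valent and $9$-valent trees by cycles. The group of $X_4$ is $\ZZ\wr\ZZ_2$. Thus $X_4$ is obtained from the square grid by splitting every vertex into two adjacent vertices, one on the horizontal and one on the vertical line.

Throughout Sections \ref{sec:flex}--\ref{sec:AT}, $X$ is a cubic graph of girth $g\in\{8,9\}$ that is its own girth cover and has more than $570$ (possibly infinitely many) vertices. Further, $G\le\Aut(X)$ is vertex-transitive with finite stabilizers, and $v$ is a vertex.

\section{Groups preserving a perfect matching}\label{sec:flex}

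In this section $G$ is {\em flexible}, by which we mean that $G_v\ne1$ and $G$ preserves a perfect matching. Colour the matching red and the other edges blue, and let $u'$ denote the red neighbour of $u$. The blue components are called blue cycles even if they are infinite. By connectivity, $G_v$ interchanges the two blue edges at $v$, so $G$ is transitive on blue arcs.

A girth cycle that is not blue is cut by its red edges into blue {\em segments}. The cyclic sequence of their lengths, up to reversal, is its {\em pattern}. The possible patterns are
\begin{align*}
g=8:&\quad (7),\ (1,5),\ (2,4),\ (3,3),\ (1,1,3),\ (1,2,2),\ (1,1,1,1);\\
g=9:&\quad (8),\ (1,6),\ (2,5),\ (3,4),\ (1,1,4),\ (1,2,3),\ (2,2,2),\ (1,1,1,2).
\end{align*}
We write colour sequences in the letters $\mathsf r$ and $\mathsf b$. The {\em label} of an interior red edge of an arc is the $G$-orbit of the subarc $\mathsf{brb}$ around it. Two arcs with the same colour sequence and one interior red edge lie in the same orbit if and only if their labels agree.

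\begin{lemma}\label{le:large}
If $|G_v|>2$, then there is only one label, and every segment of a non-blue girth cycle has length at most $2$.
\end{lemma}

\begin{proof}
Let $K_v\ne1$ be the pointwise stabilizer of the blue cycle through $v$. If $K_v$ fixed the blue neighbours of $v'$, then $K_u\le K_{u'}$ for all $u$. All the groups $K_u$ would then be equal, and hence trivial. So some $h\in K_v$ interchanges the blue edges at $v'$, which proves the first claim. If a segment of length at least $3$ ends at $v$, then $h$ fixes a $5$-arc of the girth cycle but moves its blue edge at $v'$. This contradicts Lemma~\ref{le:five}.
\end{proof}

Suppose now that $G_v=\la t\ra$ has order $2$, so that $G$ is regular on blue arcs. Let $x\in G$ rotate the blue cycle through $v$ by one step, and let $a\in G$ interchange $v$ and $v'$. Then
\[txt=x^{-1},\qquad at=ta,\qquad a^2\in\{1,t\},\]
and $x$ has order at least $g$. We are free to exchange the names of $a$ and $at$. The group $H=\la a,x\ra$ is vertex-transitive, so $|H|>570$. We put $y=axa^{-1}$.

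As we traverse a cycle, each of its vertices carries a blue arc pointing in the direction of travel. Identify blue arcs with elements of $G$. Then a blue step is right multiplication by $x$, and a red step is right multiplication by $a$ or $at$. We identify the two labels with these two elements. Reversing the direction inverts the labels, and any arc is determined up to the action of $G$ by its colours and labels. A girth cycle with pattern $(i_1,\dots,i_k)$ and labels $a_1,\dots,a_k$ gives the relation
\[a_1x^{i_1}\cdots a_kx^{i_k}=1.\]

\begin{lemma}\label{le:patterns}
A non-blue girth cycle has pattern $(1,1,1,1)$, or else $|G_v|=2$ and, for a suitable choice of $a$, one of the following holds:
\begin{itemize}
\item[\rm(i)] the pattern is $(3,3)$, $a^2=1$, and the relator is $[a,x^3]$;
\item[\rm(ii)] the pattern is $(2,4)$, $a^2=t$, and $x^{10}=1$;
\item[\rm(iii)] the pattern is $(2,2,2)$, $a^2=1$, and all cycles with this pattern have relator $(ax^2)^3$.
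\end{itemize}
\end{lemma}

\begin{proof}
We go through the remaining patterns.

\case{1}{Some segment has length at least $3$.}
By Lemma~\ref{le:large}, $|G_v|=2$. If there is only one red edge, then its label is a power of $x$, which gives a $4$-cycle. Otherwise the long segment and its two adjacent red edges form a path that is reversed by an element of $G$. By Lemma~\ref{le:five}, this element reflects the cycle. This excludes the pattern $(1,2,3)$.

For a pattern $(i,j)$, the reflection gives $a_2=a_1^{-1}$. Taking $a=a_1$ we get $y^i=x^{-j}$. We have $aya^{-1}=x^{\varepsilon}$, where $\varepsilon=1$ if $a^2=1$ and $\varepsilon=-1$ if $a^2=t$. Conjugating by $a$ gives $y^{j}=x^{-\varepsilon i}$, and so $x^{j^2-\varepsilon i^2}=1$. If $\gcd(i,j)=1$, then $\la x\ra$ is normal in $G$ and $X$ has at most $2(i^2+j^2)\le74$ vertices, a contradiction. For $(2,4)$ we get $x^8=x^{2\varepsilon}$, which forces $\varepsilon=-1$ and gives (ii). For $(3,3)$ we get $x^3=x^{3\varepsilon}$, so $\varepsilon=1$ and $(ax^3)^2=1$. Replacing $a$ by $at$ gives (i).

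For a pattern $(1,1,j)$, the reflection gives $a_2=a_2^{-1}$ and $a_3=a_1^{-1}$. So $a^2=1$, and we take $a=a_2$. According as $a_1=a$ or $a_1=at$, the relation reads $(ax)^3=x^{1-j}$ or $(ax^{-1})^3=x^{-j-1}$. After inverting $x$ if necessary, $(ax)^3=x^m$ with $m\in\{-2,4,-3,5\}$. Then $z=x^m$ is central in $H$. Lemma~\ref{le:central} with $(p,q)=(a,x)$ gives $e=N(1/m-1/3)=-5,-2,-8,-8$, respectively. Hence $|H|\le480$, a contradiction.

\case{2}{The pattern is $(1,2,2)$.}
In its two directions the cycle contains four arcs $\mathsf{rbbrb}$. Two of them continue along the cycle with a blue edge and two with a red edge. By Lemma~\ref{le:five}, these two sorts have different labels, so $|G_v|=2$. Writing the relator as $a_1x^2a_2x^2a_3x$, we find that $\{a_2,a_2^{-1}\}$ is disjoint from $\{a_3,a_1^{-1}\}$. Hence $a^2=1$, and we may take $a_2=a$ and $a_1=a_3=at$. The relation becomes $(ax^{-2})^3=x^{-3}$, so $z=x^3$ is central in $H$. Lemma~\ref{le:central} with $(p,q)=(a,x^{-2})$ gives $N=12$, $e=-4$ and $|H|\le48$, a contradiction.

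\case{3}{The pattern is $(1,1,1,2)$.}
If $|G_v|>2$ or $a^2=1$, then every path $\mathsf{rbrbr}$ is reversed by an element of $G$, and the pattern has no corresponding symmetry. So $a^2=t$. Write the relator as $a_1xa_2xa_3xa_4x^2$. The pattern has no rotational symmetry, so its two forward arcs $\mathsf{rbrbr}$ have different labels. Thus $a_3=a_2^{-1}$. The first forward arc is then equivalent to the first backward arc, and the resulting reflection gives $a_4=a_1^{-1}$. If $a_1=a_2^{-1}$, then the path $xa_1xa_2x$ could be reversed, which the pattern again does not allow. So we may take $a_1=a_2=a$, and the relation becomes $xyx=y^2$.

Conjugating by $a$ gives $yx^{-1}y=x^{-2}$. Thus $x^{-3}=(yx^{-1})^2$ commutes with $y$. Moreover, $xy=y^2x^{-1}=yx^{-2}y^{-1}$, so $yx^{-2}=xy^2=x^2yx$. Hence $yx^{-3}=x^2y$ and $x^5=1$, a contradiction.

\case{4}{The pattern is $(2,2,2)$.}
If (iii) fails, then every path $\mathsf{bbrbb}$ lies on a cycle with this pattern. Call two vertices {\em linked} if they are the ends of a blue $2$-path. Let $v_0,v_1,\dots$ be consecutive on a blue cycle, and let $w$ be linked to $v_0'$. The cycle through $w,v_0',v_0,v_2$ shows that $w'$ is linked to $v_2'$. Repeating the argument, $w$ is linked to $v_4'$, then $w'$ to $v_6'$, and then $w$ to $v_8'$. So $w$ is linked to three distinct vertices, which is impossible.
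\end{proof}

Call the cycles with pattern $(1,1,1,1)$ {\em alternating}. Say that $X$ is a {\em grid} if every path $\mathsf{brb}$ lies on an alternating cycle. This cycle is unique by Lemma~\ref{le:five}.

\begin{lemma}\label{le:grid}
Let $X$ be a grid. If it has no other girth cycles, then $X\cong X_4$. If its blue cycles have finite length $n$, then it has at most $2n^2$ vertices.
\end{lemma}

\begin{proof}
Contract the red edges and fill in the alternating cycles. We obtain a surface tiled by squares, four at each vertex, on which the blue cycles run straight. It is the quotient of the square tiling of the plane by a group $D$ of isometries. If there are no other girth cycles, the surface is simply connected, and $X\cong X_4$.

If the blue cycles have length $n$, then $D$ contains, for each grid line, a translation or a glide reflection shifting it along itself by $n$. By transitivity, these are all of the same kind. Two such glide reflections along adjacent lines would differ by a translation of length $2$, giving a blue cycle of length $2$. Hence $D$ contains the translations by $(n,0)$ and $(0,n)$.
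\end{proof}

\begin{proposition}\label{pro:flex}
If $X$ admits a flexible group, then $X$ is one of $X_1,\dots,X_8$, $X_{13}$, $X_{14}$, $X_{15}$.
\end{proposition}

\begin{proof}
If all girth cycles are blue, then contracting them gives a tree, and $X$ is $X_1$ or $X_{13}$. Whenever $a^2=1$, the relators found below are words in $a$ and $x$ that are preserved by $x\mapsto x^{-1}$. As $X$ is its own girth cover, it is then the Cayley graph of the group they define. For $g=9$, Lemma~\ref{le:patterns} therefore leaves only $X_{14}$ and $X_{15}$.

Let $g=8$, and suppose first that there is an alternating cycle. If $|G_v|>2$ or $a^2=t$, then $G$ is transitive on the paths $\mathsf{brb}$, so $X$ is a grid. If $a^2=1$, then every path $\mathsf{rbrbr}$ can be reversed, so the labels on an alternating cycle are constant or alternate. The possible relators are thus
\[(ax)^4,\qquad (atx)^4=[a,x]^2,\qquad (axatx)^2,\]
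and the last is equivalent to $[x,axa]$. By Lemma~\ref{le:five}, the last cannot occur together with either of the others. The graph is a grid unless just one of the first two occurs.

Suppose that the pattern $(2,4)$ occurs. Then the blue cycles have length $10$. By Lemmas \ref{le:patterns} and~\ref{le:grid}, no other pattern occurs. Vertices at blue distance $2$ have red neighbours at blue distance $4$. So each of the two classes of alternate vertices of a blue cycle is matched to such a class, and the matching multiplies steps by $\pm2$ modulo $5$. Unrolling this chain of $10$-cycles gives a covering $X_8\to X$ to which all girth cycles lift. Hence $X\cong X_8$.

Suppose that the pattern $(3,3)$ occurs, so that $z=x^3$ is central in $H$. Then $x^8\ne1$, since otherwise $H$ would be abelian. If $(ax)^4=1$, then Lemma~\ref{le:central} with $(p,q)=(a,x)$ gives $N=24$, $e=8$ and $|H|\le192$. So $X$ is $X_5$, $X_6$ or $X_7$.

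Finally, suppose that all girth cycles are blue or alternating. If $X$ is a grid, then $X\cong X_4$ by Lemma~\ref{le:grid}. Otherwise we may choose $a$ so that the only alternating relator is $(ax)^4$, and $X$ is $X_2$ or $X_3$.
\end{proof}

\section{Cayley graphs}\label{sec:cay}

In this section $G_v=1$, so $X$ is a Cayley graph of $G$. Let $R$ be the set of words on its girth cycles. If $R$ is preserved by interchanging two of the three generators, then $X$ admits a flexible group.

\subsection{One involution}

\begin{proposition}\label{pro:one}
If the connection set is $\{a,x,x^{-1}\}$ with $a^2=1\neq x^2$, then $X$ admits a flexible group.
\end{proposition}

\begin{proof}
The map $x\mapsto x^{-1}$ preserves the relator $x^g$. It sends $ax^{i_1}\cdots ax^{i_k}$ to the inverse of the word with the exponents in reverse order. It therefore suffices to show that the cyclic sequence of exponents of each word in $R$ equals its reverse. This is automatic if $k\le2$, and also if $k=4$ and $g=8$.

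Let $k=4$ and $g=9$, with exponents $(\varepsilon_1,\varepsilon_2,\varepsilon_3,\pm2)$. If $\varepsilon_1\neq\varepsilon_3$, there is a subword $ax^{\varepsilon}ax^{-\varepsilon}a$. The corresponding path is reversed by a conjugate of $a$, contrary to Lemma~\ref{le:five}. So $\varepsilon_1=\varepsilon_3$, as required.

Let $k=3$. If two exponents are equal, we are done. If the exponents are $i,-i,j$, then $x^j$ is conjugate to $a$, so $x^{2j}=1$ with $2|j|<g$, which is impossible. It remains to exclude the absolute values $1,2,3$. (The groups in question belong to the family studied in \cite{CCR}.)

We may assume that the relator is $ax^\varepsilon ax^{\pm2}ax^3$ with $\varepsilon=\pm1$. A path $x^{-2}ax^2$ can be reversed, so by Lemma~\ref{le:five} the middle exponent is $2$. With $y=axa$, the cyclic shifts of the relator give
\[a=x^3y^\varepsilon x^2=x^\varepsilon y^2x^3=x^2y^3x^\varepsilon.\]
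Write $y=d_0x$ and $d_i=x^id_0x^{-i}$. Relations among the $d_i$ survive shifting the indices.

If $\varepsilon=1$, then $ax^{-6}=d_3=d_1d_2=d_2d_3d_4$. Hence $d_4=d_2d_3$ and $d_3=d_4^2$, so $d_4=d_4^6$. The $d_i$ thus generate a normal subgroup of order at most $5$. It contains $x^{12}$ because $a^2=1$, and so $|G|\le60$, a contradiction.

If $\varepsilon=-1$, then $ax^{-4}=d_2^{-1}=d_{-1}d_0=d_2d_3d_4$. Hence $d_3d_4=d_6^{-1}$ and $d_6=d_2^2$. Now $a^2=1$ gives $x^8=d_6d_2=d_2^3$. Conjugating by $x^4$ gives $x^8=d_6^3=x^{16}$. So $x^8=1$, contradicting $g=9$.
\end{proof}

\subsection{Three involutions}

For involutions $a,b,c$, put $\alpha=bc$, $\beta=ca$ and $\gamma=ab$. Then $\alpha\beta\gamma=1$, and any two of $\alpha,\beta,\gamma$ generate the same subgroup $G^+$, of index at most $2$ in $\la a,b,c\ra$.

\begin{lemma}\label{le:words}
Suppose that $a,b,c$ satisfy no nonempty reduced relation of length less than $8$. Then none of $\alpha,\beta,\gamma$ is central in $G^+$. Every cyclically reduced relation of length $8$ is one of the following eighteen, where $\xi,\eta\in\{\alpha,\beta,\gamma\}$ are distinct:
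\[
\begin{array}{lll}
A(\xi):\ \xi^4=1,& B(\xi,\eta):\ (\xi\eta^{-1})^2=1,& C(\xi,\eta):\ \xi^2=\eta^2,\\[2pt]
D(\xi):\ \xi^3=(\xi\eta^{-1})^2,& E(\xi,\eta):\ \xi^3=\eta^{-2}.&
\end{array}
\]
Here $B$ and $C$ are symmetric in $\xi$ and $\eta$, and $D(\xi)$ does not depend on $\eta$. Permuting $a,b,c$ acts on these relations by permuting the symbols $\alpha,\beta,\gamma$ accordingly.
\end{lemma}

\begin{proof}
If $G^+$ were abelian, then $(abc)^2=\gamma\beta\alpha=1$. This proves the first claim.

Some letter, say $c$, occurs at most twice in the relator. If it does not occur, we have $A(\gamma)$. If it occurs once, then $c\in\la a,b\ra$ and $G^+$ is cyclic, which is impossible. Otherwise the relator is $cw_1cw_2$ with $w_1,w_2$ alternating in $a$ and $b$. Lengths $2$ and $4$ give $c\gamma c=\gamma^{\pm2}$, so $\gamma^3=1$, which is impossible. Up to interchanging $a$ and $b$, there remain
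\[cacababa,\qquad cacbabab,\qquad (caba)^2,\qquad cabacbab.\]
These are $C(\beta,\gamma)$, $E(\gamma,\beta)$, $B(\beta,\gamma)$ and $D(\gamma)$. All but the second are preserved by a transposition of letters, which accounts for the stated symmetries.
\end{proof}

We note three consequences of these relations.
\begin{itemize}
\item[(a)] In $C$, $D$ and $E$, the two equal sides are central in $G^+$, since they commute with two generators.
\item[(b)] $D(\gamma)$ gives $\gamma^{-2}=\beta\gamma^{-1}\beta$, and so $\alpha=\gamma^{-1}\beta^{-1}=\gamma\beta\gamma^{-1}$.
\item[(c)] Suppose that $B(\beta,\gamma)$ and $B(\alpha,\gamma)$ hold, and let $\iota=\gamma\beta^{-1}$. Then $\beta=\iota\gamma$ and $\alpha=\gamma^{-2}\iota$, and both $\iota$ and $\gamma^{-3}\iota$ are involutions. So $\iota$ inverts $\gamma^3$, and $\alpha^2=(\gamma\iota)^2$ is conjugate to $\beta^2$.
\end{itemize}

\begin{lemma}\label{le:E}
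In the situation of Lemma~\ref{le:words}, suppose that $E(\gamma,\beta)$ holds and that $|G^+|>96$. Then no other of the eighteen relations holds, except possibly $A(\beta)$.
\end{lemma}

\begin{proof}
The element $z=\gamma^3=\beta^{-2}$ is central in $G^+$. As $\beta$ and $\gamma$ are not central, neither are $\beta^3$, $\gamma^2$ and $\gamma^4$. Using (a), this excludes $A(\gamma)$, $C(\gamma,\xi)$, $E(\xi,\gamma)$, $E(\beta,\xi)$ and $D(\beta)$, for all $\xi$. It excludes $B(\alpha,\beta)$ because $\alpha\beta^{-1}=\gamma^2$. It excludes $D(\alpha)$ because $\beta$ and $\gamma$ would be conjugate by (b). To the remaining relations we apply Lemma~\ref{le:central}:
\[
\begin{array}{l|c|l|c|c}
\text{relation}&(p,q)&\text{third equation}&N&e\\ \hline
A(\alpha)&(\beta,\gamma)&(pq)^4=1&24&-4\\
C(\alpha,\beta)\text{ or }E(\gamma,\alpha)&(\beta,\gamma)&(pq)^2=z&6&-4\\
E(\alpha,\beta)&(\beta,\gamma)&(pq)^3=z^{-1}&12&2\\
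B(\beta,\gamma)&(\beta^{-1},\gamma)&(pq)^2=1&6&5\\
D(\gamma)&(\beta^{-1},\gamma)&(pq)^2=z&6&2\\
B(\alpha,\gamma)&(\beta,\gamma^2)&(pq)^2=1&6&1
\end{array}
\]
In every row $|G^+|\le96$.
\end{proof}

\begin{proposition}\label{pro:three}
If the connection set consists of three involutions $a,b,c$, then $X$ admits a flexible group or is one of $X_9,\dots,X_{12}$.
\end{proposition}

\begin{proof}
Let $g=9$. A word in $R$ contains no palindrome of length $5$. Indeed, the corresponding path would be reversed by an element of $G$, which would reflect the $9$-cycle and hence fix a vertex. Read $a,b,c$ as $0,1,2\in\ZZ_3$ and consider the cyclic sequence of successive differences $\pm1$. It avoids ${+}{+}{-}{-}$, ${-}{-}{+}{+}$, ${+}{-}{+}{-}$ and ${-}{+}{-}{+}$. So it is constant, or its runs alternate between length $1$ and length at least $2$. Its sum is $0$ modulo $3$, so up to sign it is $(+)^9$ or $({+}{+}{-})^3$. The corresponding relators $(abc)^3$ and $abcbcacab$ are preserved by all permutations of the letters. Hence $X$ admits a flexible group.

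Let $g=8$. We may assume that $R$ is preserved by no transposition of $\alpha,\beta,\gamma$. If $R$ contains a relation of kind $E$, then $X$ is $X_{11}$ or $X_{12}$ by Lemma~\ref{le:E}. Suppose that it does not.

\case{1}{$R$ contains $C(\beta,\gamma)$.}
Put $z=\beta^2=\gamma^2$. A second relation of kind $C$ gives $\alpha^2=z$, and then Lemma~\ref{le:central} with $(p,q)=(\beta,\gamma)$ gives $N=4$, $e=6$ and $|G^+|\le24$. The relations $D(\beta)$ and $D(\gamma)$ would make $\beta$ or $\gamma$ central. Both $A(\beta)$ and $A(\gamma)$ say that $z^2=1$. Since $\alpha\beta^{-1}=\gamma^{-3}$ and $\alpha\gamma^{-1}$ is conjugate to $\beta^{-3}$, both $B(\alpha,\beta)$ and $B(\alpha,\gamma)$ say that $z^3=1$. So $R$ is preserved by $(\beta\,\gamma)$, a contradiction.

\case{2}{$R$ contains $D(\gamma)$ and no relation of kind $C$.}
By (b), $A(\alpha)$ and $A(\beta)$ are equivalent. The relations $B(\gamma,\xi)$ would give $\gamma^3=1$. So if $D(\gamma)$ is the only relation of its kind, then $R$ is preserved by $(\alpha\,\beta)$. If there is a second one, then $\alpha,\beta,\gamma$ are all conjugate and no relation of kind $B$ holds. Any transposition preserving the relations of kind $D$ then preserves $R$, again a contradiction.

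\case{3}{$R$ contains only relations of kinds $A$ and $B$.}
Every subset of $\{\alpha,\beta,\gamma\}$ is preserved by a transposition, so $R$ contains one or two relations of kind $B$. If it contains just $B(\beta,\gamma)$ and $B(\alpha,\gamma)$, then it is preserved by $(\alpha\,\beta)$, by (c). So it contains exactly one, say $B(\beta,\gamma)$, and exactly one of $A(\beta)$ and $A(\gamma)$, say $A(\gamma)$. Then $X$ is $X_{10}$ or $X_9$, according as $A(\alpha)$ holds or not.
\end{proof}

\section{Arc-transitive graphs}\label{sec:AT}

\begin{proposition}\label{pro:AT}
If $G$ has type $1$ or $2'$, then $X$ has signature $(2,2,2)$.
\end{proposition}

\begin{proof}
Let $s\in G_v$ have order $3$, let $u\in G$ be an involution reversing an edge at $v$, and put $\lambda=su$ and $\rho=s^{-1}u$. We first reduce type $1$ to type $2'$.

\case{1}{$G$ has type $1$.}
A girth cycle gives a cyclic word in the two turns $\lambda$ and $\rho$, with one letter for each vertex and with product $1$. Reversing the direction reverses the word and interchanges the letters. The orbits of $5$-arcs correspond to the words of length $4$. It suffices to show that each orbit of girth cycles is preserved by the mirror map $u\mapsto u$, $s\mapsto s^{-1}$, for then this map extends $G$ to a group of type $2'$.

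Suppose that no element of $G$ reflects the cycle. By Lemma~\ref{le:five}, the word avoids $\lambda\lambda\rho\rho$, $\rho\rho\lambda\lambda$, $\lambda\rho\lambda\rho$ and $\rho\lambda\rho\lambda$. So it is constant or, up to interchanging the letters, every $\rho$ lies in a subword $\lambda\lambda\rho\lambda$. In the latter case Lemma~\ref{le:five} shows that the word is a power of some $\lambda^i\rho$. In both cases it equals its reverse, so the mirror map preserves the orbit.

Suppose that some element of $G$ reflects the cycle. It fixes no vertex of the cycle, since $|G_v|=3$. So $g=8$, and the word has four letters of each kind. It is therefore a cyclically reduced relation of length $8$ in $a=u$, $b=sus^{-1}$ and $c=s^{-1}us$, and Lemma~\ref{le:words} applies. Conjugation by $s$ permutes $a,b,c$ cyclically, and the mirror map interchanges $b$ and $c$. For each of the kinds $A$--$D$, the three relations form a single orbit under $\la s\ra$, which the mirror map preserves. Kind $E$ is impossible, since a relation and its conjugates would make both $\gamma^2$ and $\gamma^3$ central.

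\case{2}{$G$ has type $2'$.}
Let $t$ be the involution fixing both ends of the edge reversed by $u$. It commutes with $u$ and inverts $s$, so $t\lambda t=\rho$. There are two orbits of $3$-arcs, corresponding to $\sigma=su$ and $\tau=sut$, and each is closed under reversal. A girth cycle gives a cyclic word in $\sigma$ and $\tau$, with one letter for each edge and with product $1$. The orbits of $5$-arcs correspond to the words of length $3$. Replacing $u$ by $ut$ interchanges $\sigma$ and $\tau$.

Suppose that the word is not constant. A run of length $1$ is the centre of a palindrome of length $3$, and a longer run has mutually reverse subwords of length $3$ at its two ends. By Lemma~\ref{le:five}, the cycle is symmetric about the centre of every run. A run of length at least $4$ would give a rotation by one step. So the word is a power of $\sigma^i\tau^j$ with $i,j\le3$. Up to interchanging $\sigma$ and $\tau$, it is one of
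\[(\sigma\tau)^4=(\lambda^2\rho^2)^2,\quad(\sigma^2\tau^2)^2=(\lambda^3\rho)^2,\quad(\sigma\tau^2)^3=(\lambda^2\rho)^3,\quad(\sigma^3\tau)^2=\lambda^4\rho^4.\]
In the first three cases $|\la u,s\ra|\le1440$ by Proposition~\ref{pro:orders}(i). In the last, $z=\lambda^4=\rho^{-4}=u\lambda^4u$ is central in $\la u,s\ra$, and Lemma~\ref{le:central} with $(p,q)=(\lambda,u)$ gives $|\la u,s\ra|\le144$. As $\la u,s\ra$ is arc-transitive, $X$ has at most $480$ vertices, a contradiction.

So every girth cycle has the word $\sigma^g$ or $\tau^g$. If both occur, then $X$ has at most $3420/6=570$ vertices by Proposition~\ref{pro:orders}(ii). Hence just one occurs, and every $2$-path lies on exactly one girth cycle.
\end{proof}

\section{Characterization of cubic vertex-transitive graphs of girths 8 and 9}

We first check that all fifteen graphs are needed.

\begin{proposition}\label{pro:exist}
The graphs $X_1,\dots,X_{15}$ are pairwise non-isomorphic and have the girths and signatures in Table~\ref{tab}. Each has infinitely many finite vertex-transitive quotients by groups that move every vertex to distance greater than its girth.
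\end{proposition}

\begin{proof}
For $i\ne8$ we show that the listed relators are the only cyclically reduced relations of length at most $g$.

The graph $X_3$ is the hyperbolic tessellation $\{8,3\}$, whose shortest cycles are its faces. It is covered by $X_1$ and $X_2$. Their groups are $\ZZ_2*\ZZ_8$ and $\ZZ_2*\ZZ_4$, in which the omitted relator is nontrivial.

In $X_4$, the length of a walk is its number of grid steps plus its number of turns. The shortest cycles therefore come from the unit squares. The graph $X_7$ is the quotient of $X_4$ by the translation $(3,-3)$, and a cycle that does not lift has at least six steps and two turns. Equality holds only for $[a,x^3]$.

The group of $X_6$ is $\ZZ_2^3\rtimes\ZZ$. A word $ax^{i_1}\cdots ax^{i_k}$ is trivial in it if and only if the exponents sum to $0$ and each residue modulo $3$ occurs an even number of times among their $k$ partial sums. In length at most $8$ this leaves only $[a,x^3]$ and $[a,x]^2$. The graph $X_5$ covers both $X_6$ and $X_7$, whose only common relator of length $8$ is $[a,x^3]$.

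For $X_9,\dots,X_{12}$, the group is $G^+\rtimes\la a\ra$, where $a$ inverts $\beta$ and $\gamma$. With $\iota=\gamma\beta^{-1}$, the groups $G^+$ are
\[\la\gamma,\iota\mid\gamma^4,\iota^2\ra,\quad
\la\gamma,\iota\mid\gamma^4,\iota^2,(\iota\gamma^2)^4\ra,\quad
\la\beta,\gamma\mid\gamma^3\beta^2\ra,\quad
\la\beta,\gamma\mid\gamma^3\beta^2,\beta^4\ra.\]
These are $\ZZ_4*\ZZ_2$, the amalgam of $\ZZ_4$ and the dihedral group of order $8$ over a non-central involution of the latter, the braid group $B_3$, and $\mathrm{SL}_2(\ZZ)$. The orders of $(\alpha,\beta,\gamma)$ are $(\infty,\infty,4)$, $(4,\infty,4)$, $(\infty,\infty,\infty)$ and $(\infty,4,6)$, and none of the groups is soluble. There are no relations of odd length. Up to renaming, a relation of length $2$, $4$ or $6$ says that $\gamma^k=1$ with $k\le3$, or that one generator lies in the group generated by the other two, or that $c$ normalizes $\la\gamma\ra$. The last two possibilities make the group soluble. So the girth is $8$.

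For $X_{11}$ and $X_{12}$ there are no further relations of length $8$, by Lemma~\ref{le:E}. For $X_9$ and $X_{10}$, a further relation of kind $B$, $C$, $D$ or $E$ would give a nontrivial cyclic normal subgroup of $G^+$, by (a) and (c). These two amalgams have no such subgroup. The relations of kind $A$ are settled by the orders above.

The group of $X_{15}$ is the $(2,3,9)$ triangle group, with $x^2$ as the rotation of order $9$. Contracting the $x$-cycles gives the tessellation $\{3,9\}$, in which the corner of a triangle corresponds to a path $x^{\pm2}$. A cycle of length at most $9$ that involves $a$ projects to a cycle of length $3$ or $4$. The first is a triangle and gives $(ax^2)^3$. The second bounds two triangles and gives length at least $10$. Both $X_{13}$ and $X_{14}$ cover $X_{15}$, and in each the omitted relator is nontrivial. For $X_{14}$ this is because $x$ has order $12$ in the abelianization.

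The signatures now follow by adding the contributions of the relators. On the edges $(a,x,x^{-1})$, the relator $x^g$ contributes $(0,1,1)$, each of $(ax)^4$ and $[a,x]^2$ contributes $(2,1,1)$, and $[a,x^3]$, $[x,axa]$ and $(ax^2)^3$ contribute $(2,3,3)$, $(4,2,2)$ and $(2,2,2)$. On the edges $(a,b,c)$, the relators $(ab)^4$, $(abac)^2$ and $cacbabab$ contribute $(1,1,0)$, $(2,1,1)$ and $(3,3,2)$.

If the signature is $(2,2,2)$, then the girth cycles are the faces of a surface. So the only girth cover with this signature is the tessellation $\{g,3\}$, and in particular $X_{14}$ is $\{9,3\}$. Each of the fourteen groups is therefore virtually free, virtually abelian, virtually a product of a free group and $\ZZ$, or a discrete group of isometries of the hyperbolic plane. All are infinite and residually finite, which provides the required quotients.

In $X_8$, the blue cycles have length $10$ and form a chain. A cycle with four or more red edges has at least two segments of even length, so it has length at least $10$. The shortest cycles with two red edges have pattern $(2,4)$, and there is one for each pair of red edges joining the same two blue cycles. This gives girth $8$ and signature $(4,6,6)$. The maps sending $(i,j)$ to $(i,j+1)$, $(i+2,2j)$ and $(1-i,j)$ generate a vertex-transitive group. It normalizes the group generated by $(i,j)\mapsto(i+8m,j)$, which gives the required quotients for $m\ge2$.

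Finally, only $X_5$, $X_{10}$ and $X_{11}$ share both girth and signature. In these graphs, colour red the edges that lie on two girth cycles. Then every girth cycle of $X_5$ has pattern $(3,3)$, every girth cycle of $X_{11}$ has pattern $(1,5)$, and $X_{10}$ has blue girth cycles.
\end{proof}

\begin{theorem}\label{the:main}
Let $\G$ be a finite connected cubic graph of girth $g\in\{8,9\}$ with more than $570$ vertices. Then $\G$ is vertex-transitive if and only if $\G\cong X/K$, where
\begin{itemize}
\item[\rm(i)] $X$ is one of $X_1,\dots,X_{12}$ if $g=8$, and one of $X_{13},X_{14},X_{15}$ if $g=9$, and
\item[\rm(ii)] $K\le\Aut(X)$ moves every vertex to distance greater than $g$ and has a vertex-transitive normalizer.
\end{itemize}
In this case $X$ is the girth cover of $\G$. Each of the fifteen graphs occurs for infinitely many $\G$, and the bound $570$ cannot be lowered.
\end{theorem}

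\begin{proof}
Every such quotient is vertex-transitive. Conversely, let $\G$ be vertex-transitive, let $X$ be its girth cover, and let $G$ be the lift of $\Aut(\G)$. It suffices to show that $X$ appears in Table~\ref{tab}.

If $\G$ is arc-transitive, then $X$ has signature $(2,2,2)$ by Theorem~\ref{the:CN} and Proposition~\ref{pro:AT}. So $X$ is the tessellation $X_3$ or $X_{14}$. If $\G$ is not arc-transitive and $G_v\neq1$, then $G_v$ fixes exactly one neighbour of $v$. This defines an invariant perfect matching, so $G$ is flexible and Proposition~\ref{pro:flex} applies. If $G_v=1$, we apply Propositions \ref{pro:one} and~\ref{pro:three}, followed by Proposition~\ref{pro:flex} if necessary.

The signatures and patterns that distinguish the $X_i$ are inherited by the quotients in (ii), so $X$ is determined by $\G$. Each $X_i$ occurs infinitely often by Proposition~\ref{pro:exist}. In the graph on $570$ vertices from Theorem~\ref{the:CN}, every $3$-path lies on a $9$-cycle, so every edge lies on at least four. This is not the case in $X_{13}$, $X_{14}$ or $X_{15}$.
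\end{proof}

\begin{corollary}
The signatures attained by infinitely many finite cubic vertex-transitive graphs of girth $8$ are exactly
\begin{gather*}
(0,1,1),\ (1,1,2),\ (1,2,3),\ (2,2,2),\ (2,2,4),\\
(2,3,3),\ (3,3,4),\ (4,4,4),\ (4,6,6),\ (5,5,6).
\end{gather*}
For girth $9$ they are exactly $(0,1,1)$, $(2,2,2)$ and $(2,3,3)$. A connected cubic vertex-transitive graph of girth $8$ or $9$ with any other signature has at most $570$ vertices, and so appears in the census \cite{PSV}.
\end{corollary}

\begin{remark}
The quotients of $X_1$ and $X_{13}$ are the truncations of arc-transitive multigraphs by cycles, which continue the families of \cite{EJS}. Those of $X_2$ are truncations of maps with quadrangular faces, and those of $X_3$ and $X_{14}$ are skeletons of maps of type $\{g,3\}$ (see \cite{PV1}). Those of $X_{15}$ are generalized truncations of $9$-valent triangulations in which each inserted $9$-cycle joins edges four steps apart. For $X_9,\dots,X_{12}$, the proof shows that $\Aut(\G)$ is regular, so that $\G$ is a Cayley graph of a finite quotient of the group in Table~\ref{tab}.
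\end{remark}

Lemma~\ref{le:five} fails for girth $10$, where by \cite{CN} there are already infinitely many $3$-arc-transitive graphs. We leave this case open.

\begin{problem}
Determine the girth covers of the finite cubic vertex-transitive graphs of girth $10$.
\end{problem}

\section{Arbitrary girth}

Let $R$ be a set of cyclically reduced words of length $g$ in $a,b,c$. A group generated by involutions $a,b,c$ {\em realizes} $R$ if its nonempty cyclically reduced relations of length at most $g$ are exactly the words in $R$, up to shifts and reversal. An effective classification for all girths would have to tell which sets $R$ are realized by finite groups. We show that this cannot be done.

We use two known results. By Slobodskoi's theorem \cite{Slo}, no algorithm decides whether an existential sentence about groups holds in some finite group (see \cite{BW} for a related application). By Martin and Steenbock \cite{MS}, who rely on Agol's theorem \cite{Agol}, the quotient of a free product of finitely many finite groups by a finite $C'(1/6)$ set of relators is residually finite. The free factors embed in such a quotient \cite[Section V.9]{LS}.

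\begin{theorem}\label{the:undec}
No algorithm decides, given $g$ and $R$, whether $R$ is realized by a finite group. The same is true for realization by infinitely many finite groups.
\end{theorem}

\begin{proof}
A {\em table} is a finite set $Y$ with an element $o$ and a set $P\subseteq Y^3$ containing $(o,i,i)$ and $(i,o,i)$ for all $i$. It is {\em embeddable} if there is an injection $i\mapsto h_i$ into a finite group $Q$ such that $h_ih_j=h_k$ exactly when $(i,j,k)\in P$. By naming the values of all its subterms, we can turn an existential sentence into a finite disjunction of embeddability statements. So embeddability is undecidable.

Given a table, choose reduced words $U_i,V_i,W_i$ ($i\in Y$) of a common length $n\geq 100$, all beginning with $a$ and ending with $b$. We require that no subword of length at least $n/100$ occurs twice among these words and their reverses. Random words have this property for large $n$, so such words can be found by search. Let $g=3n$ and
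\[R=\{U_iV_jW_k : (i,j,k)\in P\}.\]

Suppose that a finite group realizes $R$. In it, $W_i^{-1}=U_oV_i=U_iV_o$. Put $h_i=U_o^{-1}U_i=V_iV_o^{-1}$. These elements are distinct, since there is no relation of length at most $2n$. Moreover, $U_iV_j=U_oh_ih_jV_o$ and $W_k^{-1}=U_oh_kV_o$. So $h_ih_j=h_k$ exactly when $(i,j,k)\in P$, and the table is embeddable.

Conversely, let the table be embedded in $Q$. Since free groups are residually finite, there is a finite group $M$ with elements $m_1,m_2,m_3$ whose only cyclically reduced relator of length at most $3$ is $m_1m_2m_3$. In $Q'=Q\times M$, put
\[q(U_i)=(h_i,m_1),\qquad q(V_i)=(h_i,m_2),\qquad q(W_i)=(h_i^{-1},m_3).\]
These elements and their inverses are distinct and nontrivial. A product of three of them is trivial only if it corresponds to a word in $R$. Let $F$ be the quotient of $Q'*\la a\ra*\la b\ra*\la c\ra$ by the relations $w=q(w)$, for the chosen words $w$. These relations satisfy $C'(1/6)$, so $F$ is residually finite and contains $Q'$. The words in $R$ are trivial in $F$.

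Take the graph on $F$ with edges given by $a,b,c$, which we call letter edges. Join the elements of each left coset of $Q'$ to a new {\em cone vertex}. For each defining relation and each element of $F$, attach a face with $n$ letter edges and one cone vertex. The resulting complex is simply connected. So a nonempty cyclically reduced relation $w$ in $a,b,c$ bounds a reduced disc diagram with $f\ge1$ faces, in which all cone vertices are interior. The corners at a cone vertex give elements $q(\cdot)^{\pm1}$ with trivial product. As the diagram is reduced, there are at least three such corners.

Suppress the vertices of degree $2$. By Euler's formula the diagram then has at most $3f$ edges, and each interior one contains fewer than $n/100$ letters. Hence at least $0.94fn$ letter edges of faces lie on the boundary. If $|w|\le3n$, it follows that $f=3$ and that all three faces surround one cone vertex. Then $w$ is conjugate in $\la a\ra*\la b\ra*\la c\ra$ to a word of $R$ or its inverse, and so is a cyclic shift of it. Thus the subgroup $\la a,b,c\ra$ of $F$ realizes $R$.

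The same count shows that every relation $w$ shares more than $n/4$ consecutive letters with a chosen word or its reverse. Such a subword cannot alternate in $a$ and $b$, so $ab$ has infinite order. Being infinite and residually finite, $\la a,b,c\ra$ has finite quotients of arbitrarily large order that realize $R$.

Hence $R$ is realized by infinitely many finite groups if the table is embeddable, and by none otherwise.
\end{proof}

\end{document}
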